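\documentclass[a4paper,12pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\V{\bigvee}
\newcommand\Max{\operatorname{Max}}
\newcommand\opens{\mathcal O}
\newcommand\down{{\downarrow}}
\newcommand\ipi{\mathcal I}
\newcommand\lcc{\mathcal L^{\vee}}

\begin{document}

\title{The pseudogroups of a stably Gelfand quantale:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Resende has shown that the partial units relative to a projection $b$ of a stably Gelfand quantale $Q$ form a pseudogroup, and so give rise to a localic \'etale groupoid $G$ and a map $Q\to\opens(G)$. We give a simpler proof, based on the fact that two such partial units satisfy $s\le t$ exactly when $st^*s=s$. Uniqueness of inverses is then the antisymmetry of the order, and the idempotents are found by putting $t=b$. Neither locales nor the commutation of idempotents enter this argument. We also derive Resende's axiomatization of inverse quantal frames directly from their definition.
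\end{abstract}

\tableofcontents

\section{Introduction}

An involutive quantale $Q$ is stably Gelfand if all its elements obey the law
\begin{equation}\label{sg}
aa^*a\le a\quad\Longrightarrow\quad aa^*a=a\;.
\end{equation}
The name comes from~\cite{GSQS}, and the law had been considered for quantaloids in~\cite{Garraway}. It holds in the quantale $\Max A$ of a C*-algebra~\cite{QFB}, and in every strongly Gelfand quantale, where $a\le aa^*a$ for all $a$. The quantales of \'etale groupoids, known as inverse quantal frames~\cite{Re07}, are of the latter kind.

To a projection of $Q$, that is, an element $b=b^2=b^*$, Resende~\cite{SGQ} attaches the set of partial units relative to $b$:
\begin{equation}\label{def}
\ipi_b(Q)=\{s\in Q\mid ss^*\le b,\ s^*s\le b,\ bs\le s,\ sb\le s\}\;.
\end{equation}
His main theorem \cite[Theorem 2.3]{SGQ} says that $\ipi_b(Q)$ is a pseudogroup whose idempotents are the two-sided elements of the subquantale $\down b$. Two special cases of the inverse semigroup structure were known before. One is that of the unit $b=e$, treated for supported quantales in~\cite{Re07} and for strongly Gelfand quantales by Palmigiano and Re \cite[Proposition 2.2]{PR}. The other is Exel's semigroup of slices in a C*-algebra \cite[Section 13]{Exel}.

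The proofs in \cite{Exel,PR,SGQ} share a plan: show that the idempotents commute, and then invoke the theorem that a regular semigroup with commuting idempotents is inverse. In~\cite{SGQ} the commutation comes from the two-sided elements of $\down b$ being a locale, which rests on results of Mulvey and Pelletier~\cite{MP} and of Joyal and Tierney~\cite{JT}. A further theorem carries distributivity from the idempotents to the whole semigroup.

The proof given here needs none of these four results. We show at the outset (Lemma~\ref{key}) that for $s,t\in\ipi_b(Q)$
\[
s\le t\iff st^*s=s\;.
\]
The two equations that make $t$ an inverse of $s$ thus read $s\le t^*$ and $t^*\le s$, and the equation $ss=s$ reads $s\le b$. The same lemma identifies the natural order with the order of $Q$, a point left implicit in the proof in~\cite{SGQ}, and so distributivity is inherited from $Q$ (Theorem~\ref{main}).

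That $st^{-1}s=s$ describes the natural order of an inverse semigroup is a textbook fact \cite[Proposition 5.2.1]{Howie}. The chain of inequalities \eqref{chain} below is a variant of the one by which Exel compares the natural order of slices with inclusion, once they are known to form an inverse semigroup; a similar chain appears in~\cite{PR}. Our contribution is to prove the equivalence first and to obtain the inverse semigroup structure from it. The routine checks of closure under products, meets and compatible joins are those of~\cite{SGQ}.

The consequences of the theorem that concern locales \cite[Theorems 4.2 and 5.1, Corollary 5.2]{SGQ} are proved in sections \ref{sec:loc} and~\ref{sec:iqf}. The last of them, the axiomatization of inverse quantal frames, turns out to need no pseudogroups or completions at all. The only result we import is the passage from an arbitrary pseudogroup to its quantale and its groupoid~\cite{Re07}, which is also presupposed in~\cite{SGQ}. It plays no part in Theorems \ref{main} and~\ref{iqf}.

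\section{Pseudogroups from projections}\label{sec:main}

\paragraph{Terminology.}
An \emph{involutive quantale} is a complete lattice with an associative multiplication that preserves joins in each variable, and a join-preserving operation $a\mapsto a^*$ such that $a^{**}=a$ and $(ac)^*=c^*a^*$. Its top element is written $1$. If $b$ is a projection, the \emph{two-sided} elements of $\down b$ are those $a\le b$ with $ba\le a$ and $ab\le a$.

A semigroup is \emph{inverse} if for each element $s$ there is exactly one element $t$, written $s^{-1}$, with $sts=s$ and $tst=t$. In its \emph{natural order}, $s$ lies below $t$ when $s=tf$ for some idempotent $f$. A subset $Y$ is \emph{compatible} if $st^{-1}$ and $s^{-1}t$ are idempotent for all $s,t\in Y$. A \emph{pseudogroup} is an inverse semigroup in which every compatible subset has a join in the natural order, and multiplication distributes over these joins.

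\paragraph{Partial units.}
In this section and the next, $Q$ is a stably Gelfand quantale, $b\in Q$ is a projection, and $S=\ipi_b(Q)$. The set $S$ contains $b$. It is closed under the involution, which interchanges the conditions in \eqref{def} in pairs. It is also closed under products: for $s,t\in S$ we have
\[
st(st)^*\le sbs^*\le ss^*\le b\qquad\text{and}\qquad bst\le st\;,
\]
and the other two conditions follow by applying these to $t^*s^*$.

\begin{lemma}\label{key}
Let $s,t\in S$. Then $s\le t$ if and only if $st^*s=s$, and in this case $s=tt^*s=bs$.
\end{lemma}

\begin{proof}
If $s\le t$ then
\begin{equation}\label{chain}
ss^*s\le st^*s\le tt^*s\le bs\le s\;,
\end{equation}
and by \eqref{sg} all five terms are equal. In particular, $ss^*s=s$ for every $s\in S$. Conversely, if $st^*s=s$ then $s^*=s^*ts^*$, so
\[
s=ss^*s=(ss^*)\,t\,(s^*s)\le btb\le t\;.\qedhere
\]
\end{proof}

\begin{theorem}[Resende]\label{main}
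Let $b$ be a projection of a stably Gelfand quantale $Q$.
\begin{enumerate}
\item $\ipi_b(Q)$ is a pseudogroup with unit $b$. Its inversion, natural order and compatible joins are the involution, order and joins of $Q$.
\item Its idempotents are exactly the two-sided elements of $\down b$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Inverses.} Let $s,t\in S$. By the lemma, $sts=s$ means $s\le t^*$, and $tst=t$ means $t\le s^*$. Both hold if and only if $t=s^*$. Thus $S$ is an inverse semigroup with $s^{-1}=s^*$.

\emph{Idempotents.} The lemma gives $bs=s$ for all $s\in S$, and hence $sb=s$ by the involution. So $ss=sb^*s$, and by the lemma again $s$ is idempotent if and only if $s\le b$. For elements below $b$ the first two conditions in \eqref{def} are automatic, and the last two express two-sidedness.

\emph{Order.} If $s\le t$ then $s=t(t^*s)$ by the lemma, and $t^*s$ is idempotent because $t^*s\le t^*t\le b$. Conversely, $tf\le tb=t$ for every idempotent $f$.

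\emph{Joins.} Let $Y\subset S$ be compatible, so that $st^*\le b$ and $s^*t\le b$ for all $s,t\in Y$, and let $y$ be its join in $Q$. Taking joins over $s$ and $t$ gives $yy^*\le b$, $y^*y\le b$ and $by=y=yb$. Hence $y$ belongs to $S$ and is the join of $Y$ there. Multiplication distributes over such joins because it does so in $Q$.
\end{proof}

Joins occur only in the last step. The rest of the proof is valid in any partially ordered involutive semigroup that satisfies \eqref{sg}.

\paragraph{Groupoids and maps.}
A \emph{compatible ideal} of a pseudogroup $P$ is a downwards closed subset that contains the join of each of its compatible subsets. Write $\langle X\rangle$ for the least compatible ideal containing $X\subset P$. We quote the following from~\cite{Re07}. Ordered by inclusion, the compatible ideals form a locale $\lcc(P)$, which is an involutive quantale with
\[
\V_i J_i=\Bigl\langle\bigcup_i J_i\Bigr\rangle\;,\quad
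JK=\langle st\mid s\in J,\ t\in K\rangle\;,\quad
J^*=\{s^{-1}\mid s\in J\}\;.
\]
It is the quantale $\opens(G)$ of a localic \'etale groupoid $G$, unique up to isomorphism, whose locale of objects is the set of idempotents of $P$.

By Theorem~\ref{main} this applies to $P=S$, and yields the groupoid $G$ of the projection $b$. As for locales, a \emph{map} of involutive quantales is a homomorphism in the opposite direction.

\begin{corollary}\label{map}
The formula $\varphi_b(J)=\V J$ defines a homomorphism of involutive quantales $\varphi_b:\lcc(S)\to Q$, that is, a map $p_b:Q\to\opens(G)$.
\end{corollary}

\begin{proof}
For each $a\in Q$ the set $S\cap\down a$ is a compatible ideal, by Theorem~\ref{main}. Taking $a=\V X$ shows that $\V\langle X\rangle=\V X$ for every $X\subset S$. The three formulas above now show that $\varphi_b$ preserves joins, products and the involution.
\end{proof}

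\section{Projections and locales}\label{sec:loc}

Following~\cite{SGQ}, call $b$ \emph{localic} if the image of $\varphi_b$ is a locale in the order of $Q$. An involutive quantale that is itself a locale is called a \emph{quantal frame}. The injectivity argument below is the one behind \cite[Proposition 2.2]{Re07}, applied directly to ideals.

\begin{theorem}[Resende]\label{loc}
The projection $b$ is localic if and only if $\varphi_b$ is injective. If $Q$ is a quantal frame then $\varphi_b$ is injective and preserves binary meets, and if also $\V S=1$ it is a homomorphism of locales.
\end{theorem}

\begin{proof}
For $s,t\in S$ the meet $u=s\wedge t$ in $Q$ lies in $S$: we have $uu^*\le ss^*\le b$ and $bu\le bs\wedge bt=u$, and likewise on the other side. The image of $\varphi_b$ contains $S$ and is closed under joins, so its joins, and its binary meets of elements of $S$, are those of $Q$.

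Suppose that this image, or $Q$ itself, is a locale. Let $J\in\lcc(S)$ and $s\in S$ with $s\le\V J$. Then
\[
s=\V_{t\in J}(s\wedge t)\;.
\]
The elements $s\wedge t$ belong to $J$, and they are compatible because they lie below $s$. Hence $s\in J$. This shows that $J=S\cap\down\varphi_b(J)$, so $\varphi_b$ is injective. Conversely, if $\varphi_b$ is injective then its image is isomorphic to the locale $\lcc(S)$.

Finally, if $Q$ is a quantal frame then
\[
\varphi_b(J)\wedge\varphi_b(K)=\V_{s\in J,\,t\in K}(s\wedge t)=\varphi_b(J\cap K)\;,
\]
and $\varphi_b$ sends the top element $S$ to $\V S$.
\end{proof}

\section{Axioms for inverse quantal frames}\label{sec:iqf}

Let $Q$ be an involutive quantale with unit $e$. The elements of $\ipi(Q)=\ipi_e(Q)$ are its \emph{partial units}, and they form a downwards closed subset of $Q$. A \emph{stable support} is a join-preserving operation $\varsigma$ on $Q$ such that, for all $a\in Q$,
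\[
\varsigma(a)\le e\;,\qquad \varsigma(a1)\le\varsigma(a)\;,\qquad
\varsigma(a)\le aa^*\;,\qquad a\le\varsigma(a)a\;.
\]
By definition~\cite{Re07}, an \emph{inverse quantal frame} is a unital quantal frame that has a stable support and satisfies $\V\ipi(Q)=1$. The next proof is independent of sections \ref{sec:main} and~\ref{sec:loc}.

\begin{theorem}[Resende]\label{iqf}
A unital quantal frame $Q$ with $\V\ipi(Q)=1$ is an inverse quantal frame if and only if it is stably Gelfand.
\end{theorem}

\begin{proof}
If $Q$ has a stable support then $a\le\varsigma(a)a\le aa^*a$, so \eqref{sg} holds.

Conversely, assume \eqref{sg}. Every partial unit $u$ satisfies $uu^*u\le eu=u$, and therefore $u=uu^*u$. Put $\varsigma(a)=a1\wedge e$. This operation preserves joins and plainly satisfies the first two axioms. Since $1=\V\ipi(Q)$, distributivity gives
\[
\varsigma(a)=\V_{s\in\ipi(Q)}(as\wedge e)\;,\qquad a=\V_{s\in\ipi(Q)}(a\wedge s)\;.
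\]
Each $f=as\wedge e$ and each $u=a\wedge s$ is a partial unit, so
\[
f=ff^*f\le ff^*\le ass^*a^*\le aa^*\;,\qquad u=(uu^*)u\le(a1\wedge e)a\;.
\]
Taking joins over $s$ yields the other two axioms.
\end{proof}

For such a quantale the formula $a=\V_s(a\wedge s)$ also shows that $\varphi_e$ is surjective. Together with Theorem~\ref{loc}, this gives the isomorphism $Q\cong\lcc(\ipi(Q))$ through which the axiomatization is reached in~\cite{SGQ}.

\end{document}
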